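\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A direct deformation retraction \\ onto the space of holomorphic maps \\ from a Stein manifold to an Oka manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32Q56.  Secondary 32E10, 32H02, 32Q28, 54C15, 54C35.}

\keywords{Stein manifold, Oka manifold, parametric Oka property, deformation retract, Bergman projection, partition of unity.}


\begin{document}

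\begin{abstract}
L\'arusson proved that the holomorphic maps from a Stein manifold $S$ to an Oka manifold $X$ form a deformation retract of the continuous maps, provided that $S$ has a strictly plurisubharmonic Morse exhaustion with only finitely many critical points.  His proof rests on the theory of absolute neighbourhood retracts and on model structures.  We give a direct proof that needs neither, nor any Morse theory.  The deformation is built from the parametric Oka property for simplices by means of orthogonal projections, straight line segments, and partitions of unity.  The hypothesis on the exhaustion is never used, so the theorem holds for every Stein manifold.
\end{abstract}

\maketitle

\noindent
By the Oka principle of Gromov \cite{Gromov}, in the form due to Forstneri\v c \cite{Forstneric2009}, the space $\scrO(S,X)$ of holomorphic maps from a Stein manifold $S$ to an Oka manifold $X$ is weakly homotopy equivalent, by inclusion, to the space $\scrC(S,X)$ of continuous maps.  Both spaces carry the compact-open topology.  L\'arusson asked whether the smaller space is a deformation retract\footnote{As in \cite{Larusson}, this is meant in the strong sense: the subspace stays pointwise fixed throughout the deformation.} of the larger.  He showed that the answer is yes when $S$ has a strictly plurisubharmonic Morse exhaustion with only finitely many critical points \cite[Thm.~1]{Larusson}.  We give an elementary deduction of his theorem from the parametric Oka property, and it works for all $S$.

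\begin{theorem}  \label{t:main}
For every Stein manifold $S$ and every Oka manifold $X$, the space $\scrO(S,X)$ is a deformation retract of $\scrC(S,X)$.
\end{theorem}

We obtain the deformation by iterating Proposition \ref{p:step}, which makes all maps holomorphic on a given relatively compact set.  Propositions \ref{p:correction} and \ref{p:complexes} are its two ingredients.

\begin{remark}  \label{r:earlier-work}
(a)  The proof in \cite{Larusson} shows that both mapping spaces are absolute neighbourhood retracts (ANR).  For $\scrC(S,X)$ it invokes theorems of Ferry, of Milnor, and of Smrekar and Yamashita, and for $\scrO(S,X)$ the Dugundji-Lefschetz criterion.  The theory of cofibrations and Cole's mixed model structure then yield the deformation.  None of these results, and no result of \cite{Larusson}, is used in our proof.

(b)  The ANR method has since been applied to other spaces of maps, for example in \cite{Forstneric-Larusson}, and L\'arusson's theorem is the one recorded in the recent survey \cite[Sec.~3]{Forstneric2025}.  For sources of infinite topological type, the only earlier results we know of concern special targets.  Among them are the case of maps $\C\setminus\mathbb N\to\C^*$ in \cite{Larusson} and Chenoweth's extension of it to other plane domains \cite{Chenoweth}.

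(c)  We borrow several ideas.  Linear charts along graphs, and the use of the Oka property one simplex at a time, appear in the proof of \cite[Thm.~9]{Larusson}.  The patching in Proposition \ref{p:correction} is in the spirit of Hanner's theorem that being ANR is a local property \cite{Hanner}.  Proposition \ref{p:complexes} is the compression lemma \cite[Lemma 4.6]{Hatcher} with an estimate added.  The partition of unity in Proposition \ref{p:step} is the one from Dugundji's extension theorem \cite{Dugundji}.  Making a family holomorphic near the parameters at which it must stay fixed is a device found in \cite[Sec.~3]{Forstneric2009}, and the final passage to the limit along an exhaustion is the usual one in Oka theory.
\end{remark}

Let us fix notation.  Manifolds are second countable.  We embed $X$ as a closed smooth submanifold of some $\R^m$ and choose a retraction $\pi:T\to X$ of an open neighbourhood $T$ of $X$.  Then $\scrO=\scrO(S,X)$ and $\scrC=\scrC(S,X)$ are closed subsets of the Fr\'echet space $E=\scrC(S,\R^m)$.  We write $\norm{\cdot}_K$ for the supremum norm over a compact set $K$, with $\norm{\cdot}_\varnothing=0$.  For an open set $U\subset S$, let
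\[ \scrH(U)=\{f\in E : f\vert U \text{ is a holomorphic map into } X\}. \]
Thus $\scrH(S)=\scrO$ and $\scrH(\varnothing)=E$.

Beyond the basic theory of Stein manifolds, we need two facts from complex analysis.  The first is the tubular neighbourhood theorem for graphs, a standard consequence of Siu's theorem \cite{Siu}; see \cite[Sec.~3.3]{Forstneric2011}.  If $U$ is Stein and $a:U\to X$ is holomorphic, then an open neighbourhood of the graph of $a$ in $U\times X$ admits a fibre-preserving biholomorphism onto an open subset of a holomorphic vector bundle over $U$.  We call such a biholomorphism a \emph{chart} for $a$.  It identifies the maps whose graphs lie in its domain with sections of the bundle.

The second fact is the following case of the parametric Oka property with approximation \cite[Thm.~1.1]{Forstneric2009}, \cite[Thm.~5.4.4]{Forstneric2011}.  It is all that we use of the assumption that $X$ is Oka.

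\begin{theorem}[Forstneri\v c]  \label{t:oka}
Let $K$ be a holomorphically convex compact subset of a Stein manifold $D$, let $U$ be an open neighbourhood of $K$, and let $\epsilon>0$.  Let $\sigma$ be a simplex and $g:\sigma\to\scrC(D,X)$ be a continuous map such that $g(y)$ is holomorphic on $U$ for all $y\in\sigma$, and on $D$ for all $y\in\partial\sigma$.  Then there is a homotopy $g_t$, fixed on $\partial\sigma$, with $g_0=g$ and $g_1(\sigma)\subset\scrO(D,X)$, such that for all $y$ and $t$, the map $g_t(y)$ is holomorphic on the interior $K^\circ$ and $\norm{g_t(y)-g(y)}_K<\epsilon$.
\end{theorem}

Our first proposition turns nearly holomorphic maps into holomorphic maps on a smaller set.  It is valid for any complex manifold $X$.

\begin{proposition}  \label{p:correction}
Let $U\subset S$ be a Stein open set and let $V\Subset U$ be open.  There is an open neighbourhood $W$ of $\scrH(U)$ in $E$ and a continuous map $R:W\to\scrH(V)$ that fixes every point of $\scrH(U)$.
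\end{proposition}

\begin{proof}
Take open sets $V\Subset V_1\Subset V_2\Subset U$.  For each $a\in\scrH(U)$, choose a chart for $a\vert U$, with bundle $F_a$.  Let $W_a$ be the open set of those $f\in E$ for which $f(\overline V_2)\subset T$ and the graph of $\pi\circ f$ over $\overline V_2$ lies in the domain of this chart.  Fix Hermitian metrics on $S$ and $F_a$.  For $f\in W_a$, view $\pi\circ f$ as an element of $L^2(V_2,F_a)$, and let $B_af$ be its orthogonal projection onto the closed subspace of holomorphic sections.  By the Cauchy estimates, $B_af\vert\overline V_1$ depends continuously on $f$ in the supremum norm.  If $f\in W_a\cap\scrH(U)$, then $B_af$ is the section given by $f$.

Take a locally finite partition of unity on $\bigcup W_a$ subordinate to the cover $(W_a)$, and divide it by its pointwise maximum.  This gives continuous functions $\chi_a:\bigcup W_a\to[0,1]$ with locally finite supports $\supp\chi_a\subset W_a$, such that at each point at least one $\chi_a$ equals $1$.  Order the indices linearly.  Given $f\in\bigcup W_a$, start with $g=\pi\circ f\vert\overline V_1$.  Run in increasing order through the finitely many $a$ with $\chi_a(f)>0$, each time replacing $g$ by
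\[ (1-\chi_a(f))\,g+\chi_a(f)\,B_af, \]
computed in the chart for $a$.  If all these steps make sense, call the result $r(f):\overline V_1\to X$.  It is holomorphic on $V_1$, because a step with $\chi_a(f)=1$ makes $g$ holomorphic there and the later steps keep it so.

Let $f_0\in\scrH(U)$.  For $f$ near $f_0$, only the finitely many $a$ with $f_0\in\supp\chi_a$ can occur.  We may perform the step for all of them, since a step with weight $0$ changes nothing.  Each of these steps is defined and continuous for $(f,g)$ near $(f_0,f_0\vert\overline V_1)$, and at that point it returns $f_0\vert\overline V_1$.  Hence $r$ is defined and continuous near $f_0$, and $r(f_0)=f_0\vert\overline V_1$.

So $r$ is continuous on an open neighbourhood $W$ of $\scrH(U)$.  Set $Rf=f+\eta\,(r(f)-f)$, where $\eta:S\to[0,1]$ is continuous, equals $1$ on $V$, and has support in $V_1$.
\end{proof}

Next we pass from a single simplex to an arbitrary simplicial complex, given the weak topology.

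\begin{proposition}  \label{p:complexes}
Let $D$, $K$, $U$, and $\epsilon$ be as in Theorem \ref{t:oka}.  Let $N$ be a simplicial complex with a subcomplex $N_0$, and let $g:N\to\scrC(D,X)$ be a continuous map such that $g(y)$ is holomorphic on $U$ for all $y\in N$, and on $D$ for all $y\in N_0$.  Then there is a homotopy $g_t$, fixed on $N_0$, with $g_0=g$ and $g_1(N)\subset\scrO(D,X)$, such that $\norm{g_t(y)-g(y)}_K<\epsilon$ for all $y$ and $t$.
\end{proposition}

\begin{proof}
Choose holomorphically convex compact neighbourhoods $K_n$ of $K$, $n\geq 0$, with $K_n\subset U_n$, where $U_0=U$ and $U_{n+1}=K_n^\circ$.  Let $M_n$ be the union of $N_0$ and the $n$-skeleton of $N$, and let $M_{-1}=N_0$.

Suppose that $g$ has been deformed so that all its values are holomorphic on $U_n$ and $g(M_{n-1})\subset\scrO(D,X)$.  Apply Theorem \ref{t:oka}, with the compact set $K_n$, to each $n$-simplex not in $N_0$.  We get a deformation of $g\vert M_n$ into $\scrO(D,X)$, fixed on $M_{n-1}$, through maps holomorphic on $U_{n+1}$, which moves each value by less than $2^{-n-1}\epsilon$ on $K$.  By the homotopy extension property of $(N,M_n)$, it extends to a deformation of $g$ through maps holomorphic on $U_{n+1}$.  The estimate still holds for $y$ in a neighbourhood of $M_n$.  Replacing the time $t$ by $u(y)t$, where $u:N\to[0,1]$ is continuous, equals $1$ on $M_n$, and vanishes outside this neighbourhood, we make it hold for all $y$.

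Carry out the $n$-th deformation during $[1-2^{-n},1-2^{-n-1}]$.  On each simplex only finitely many of the deformations move anything, so the homotopy extends continuously to $t=1$.
\end{proof}

We come to the main step.  The idea is to approximate the family of all maps by one that factors through a simplicial complex away from $\scrO$, and to let Proposition \ref{p:correction} restore the holomorphicity lost in doing so.

\begin{proposition}  \label{p:step}
Let $K\subset U\Subset S$, where $K$ is compact and holomorphically convex in $S$, and $U$ is open and Stein.  Let $V\Subset S$ be open, let $\epsilon>0$, and put $P=\scrC\cap\scrH(U)$.  Then there is a homotopy $h_t:P\to\scrC$, fixed on $\scrO$, such that $h_0$ is the inclusion, $h_1(P)\subset\scrH(V)$, and $\norm{h_t(p)-p}_K<4\epsilon$ for all $p$ and $t$.
\end{proposition}

\begin{proof}
Choose open sets $U'$ and $D$ with $K\subset U'\Subset U$ and $U\cup V\Subset D\Subset S$, where $D$ is Stein.  Proposition \ref{p:correction}, applied to $U'\Subset U$ and to $D\Subset S$, gives maps $R_1:W_1\to\scrH(U')$ and $R_2:W_2\to\scrH(D)$ that fix $\scrH(U)$ and $\scrO$, respectively.  The set
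\[ \Omega=\{f\in W_1 : (R_1f)(\overline D)\subset T,\ \norm{R_1f-f}_K<\epsilon\} \]
is an open neighbourhood of $P$ in $E$.  Define
\[ \Phi:\Omega\to\scrC(D,X), \qquad \Phi f=\pi\circ(R_1f)\vert D. \]
Every $\Phi f$ is holomorphic on $U'$ and within $\epsilon$ of $f$ on $K$.  Moreover, $\Phi f=f\vert D$ if $f\in P$ or $f\in\Omega\cap\scrH(D)$.

The maps $f\in W_2$ such that $\norm{R_2f-f}_K<\epsilon$ and the segment $[f,R_2f]$ lies in $\Omega$ form an open neighbourhood of $\scrO$.  Take a continuous function $\chi:E\to[0,1]$ with support in this neighbourhood and equal to $1$ on a smaller open neighbourhood $\Omega_0$ of $\scrO$.  Define
\[ \Psi:\Omega\to\Omega, \qquad \Psi f=f+\chi(f)(R_2f-f), \]
with $\Psi f=f$ off the support of $\chi$.  Then $\Psi$ fixes $\scrO$, and $\Phi\Psi f$ is holomorphic on $D$ for $f\in\Omega_0$.

Let $N$ be the simplicial complex whose simplices are the nonempty finite subsets of $\Omega$ with convex hull in $\Omega$.  Let $N_0$ be the subcomplex of those with convex hull in $\Omega_0$.  The points of $N$ are formal convex combinations $\sum t_q[q]$, and we have a continuous map $\alpha:N\to\Omega$, $\sum t_q[q]\mapsto\sum t_q q$.  Proposition \ref{p:complexes}, with the neighbourhood $U'$ of $K$, applies to $g=\Phi\Psi\alpha$.  Let $g_t$ be the resulting homotopy.

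Give $E$ a metric $d$ with convex open balls such that $d(f,f')\geq\norm{f-f'}_K$.\footnote{For an exhaustion of $S$ by compact sets $L_n$, $n\geq 1$, let $d(f,f')$ be the larger of $\norm{f-f'}_K$ and $\sup_n\min\{1/n,\norm{f-f'}_{L_n}\}$.  The distance to the empty set is $\infty$.}  For $p\in P\setminus\scrO$, let $\Delta_p\subset\Omega$ be the open ball in $E$ with centre $p$ and radius
\[ \min\{\epsilon,\ d(p,\scrO),\ d(p,E\setminus\Omega)\}>0. \]
The sets $\{p : q\in\Delta_p\}$, $q\in P\setminus\scrO$, form an open cover of $P\setminus\scrO$.  Let $(\lambda_q)$ be a locally finite partition of unity subordinate to it.  Since $\Delta_p$ is convex and contains every $q$ with $\lambda_q(p)>0$, the formula $\lambda(p)=\sum\lambda_q(p)[q]$ defines a continuous map $\lambda:P\setminus\scrO\to N$ with $\alpha\lambda(p)\in\Delta_p$.  As $p$ tends to a point of $\scrO$, the ball $\Delta_p$ shrinks to that point.  Therefore $\alpha\lambda$ extends by the identity on $\scrO$ to a continuous map $A:P\to\Omega$, and $\lambda(p)\in N_0$ whenever $p\in P\setminus\scrO$ lies in a suitable neighbourhood of $\scrO$.

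We now define a homotopy $G_t:P\to\scrC(D,X)$ in two stages.  The broken line from $p$ through $A(p)$ to $\Psi A(p)$ lies in $\Omega$, and the first stage follows its image under $\Phi$.  The second stage follows $g_t(\lambda(p))$ if $p\notin\scrO$, and stays at $p\vert D$ if $p\in\scrO$.  It is continuous because on a neighbourhood of $\scrO$ it is the constant homotopy at $\Phi\Psi A$.  Thus $G_0(p)=p\vert D$, the map $G_1(p)$ is holomorphic on $D$, and $G_t(p)=p\vert D$ for all $t$ if $p\in\scrO$.  Each of $A$, $\Psi$, $\Phi$, and $g_t$ contributes an error of less than $\epsilon$ on $K$, so $\norm{G_t(p)-p}_K<4\epsilon$.

Finally, let $\zeta:S\to[0,1]$ be continuous, equal to $1$ on $V$, and supported in $D$.  Set $h_t(p)(s)=G_{t\zeta(s)}(p)(s)$ for $s\in D$, and $h_t(p)(s)=p(s)$ for $s\notin D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\rho:S\to[1,\infty)$ be any smooth strictly plurisubharmonic exhaustion.  For $n\geq 0$, the compact set $K_n=\{\rho\leq n\}$ is holomorphically convex and the open set $U_n=\{\rho<n+1\}$ is Stein.  Put $P_n=\scrC\cap\scrH(U_n)$.  Since $U_0$ is empty, $P_0=\scrC$.  Proposition \ref{p:step} gives a deformation $h^n_t$ of $P_n$ into $P_{n+1}$ within $\scrC$, which is fixed on $\scrO$ and moves each map by less than $2^{-n}$ on $K_n$.

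Perform these deformations one after another, the $n$-th during $[1-2^{-n},1-2^{-n-1}]$.  This defines $F_t:\scrC\to\scrC$ for $t\in[0,1)$, with $F_0=\id$ and $F_t\vert\scrO=\id$.  For all $f\in\scrC$,
\[ \norm{F_t(f)-F_{t'}(f)}_{K_n}\leq 2^{2-n} \qquad \text{if } t,t'\geq 1-2^{-n}. \]
As $X$ is closed in $\R^m$, the homotopy extends continuously to $t=1$ with values in $\scrC$.  On each $U_n$, the map $F_1(f)$ is a uniform limit of holomorphic maps, so $F_1(\scrC)\subset\scrO$.
\end{proof}

\begin{remark}  \label{r:consequences}
(a)  Composing with $F_t$ deforms every continuous family of maps $S\to X$ into a family of holomorphic maps without moving its holomorphic members.  So the parametric Oka property, without approximation or interpolation, holds for all Stein sources and all pairs of parameter spaces.

(b)  A retract of an ANR is ANR, and $\scrC$ is ANR when $S$ is finitely dominated \cite[Prop.~7]{Larusson}.  Theorem \ref{t:main} therefore shows that $\scrO$ is ANR for every finitely dominated Stein manifold $S$.  This contains \cite[Thm.~9]{Larusson}, the central step of the original proof, which here becomes a consequence of the main theorem.
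\end{remark}

\end{document}
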